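\documentclass[10pt]{amsart}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\Dt}{{\Delta t}}
\newcommand{\Dx}{{\Delta x}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\dH}{\mathbb H}
\newcommand{\dG}{\mathbb G}
\newcommand{\dA}{\mathbb A}
\newcommand{\F}{\mathcal F}
\newcommand{\Dp}{D_{+}}
\newcommand{\Dm}{D_{-}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[A short convergence proof for the BO equation]{A short convergence proof for a finite difference scheme for the Benjamin--Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dutta, Holden, Koley and Risebro proved that a Crank--Nicolson difference scheme for the Benjamin--Ono equation $u_t=uu_x+Hu_{xx}$ converges uniformly, locally in time, for initial data in $H^2$. We give a short, self-contained proof, on the line and in the periodic case. We solve the scheme at every point $x$, and not only on the grid. The ordinary $H^2$ energy method then applies, and the approximations form a Cauchy family. The proof needs no relation between $\Dt$ and $\Dx$, and it yields a rate of convergence.
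\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is the convergence of a difference scheme for the Benjamin--Ono (BO) equation, a model for long internal waves in a deep stratified fluid \cite{benjamin,ono}. We study the Cauchy problem
\begin{equation}\label{eq:main}
\begin{cases}
u_t=uu_x+Hu_{xx}, & x\in\R,\ 0\le t\le T,\\
u(\cdot,0)=u_0,
\end{cases}
\end{equation}
and its periodic counterpart. The Hilbert transform
\[
Hf(x)=\mathrm{P.V.}\,\frac1\pi\int_\R\frac{f(x-y)}{y}\,dy
\]
is the Fourier multiplier with symbol $-i\sgn\xi$. Well-posedness was established for regular data by Iorio \cite{iorio}, in $H^1(\R)$ by Tao \cite{tao}, in $L^2(\R)$ by Ionescu and Kenig \cite{ik}, and for periodic $L^2$ data by Molinet \cite{molinet}. We use none of these results: the solution will be constructed from the scheme.

With $x_j=j\Dx$, $t_n=n\Dt$ and $u^{n+1/2}=(u^n+u^{n+1})/2$, the scheme is
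\begin{equation}\label{eq:scheme}
u^{n+1}_j=u^n_j+\Dt\,\tilde u^{n+1/2}_j\,Du^{n+1/2}_j+\Dt\,\dH\big(\Dp\Dm u^{n+1/2}\big)_j,
\qquad u^0_j=u_0(x_j).
\end{equation}
The average $\tilde u$, the difference quotients $D$, $D_\pm$ and the discrete Hilbert transform $\dH$ are defined in Section~\ref{sec:scheme}. Thom\'ee and Vasudeva Murthy \cite{tvm} obtained error estimates for a closely related periodic scheme, assuming a smooth solution. Dutta, Holden, Koley and Risebro \cite[Theorems 2.9 and 3.2]{dhkr} introduced \eqref{eq:scheme} and proved the theorem that concerns us. If $u_0\in H^2$, then, up to a time $T$ that depends only on $\norm{u_0}_{H^2}$, the approximations converge uniformly to the unique solution of \eqref{eq:main} as $\Dx\to0$ with $\Dt=\mathcal O(\Dx)$.

Their proof follows the plan of Sj\"oberg \cite{sjoberg}. It estimates discrete Sobolev norms, for small $\Dt/\Dx$, by discrete Leibniz rules and discrete Sobolev inequalities. It then extracts a convergent subsequence, and identifies the limit by a Lax--Wendroff argument and a quadrature estimate for $\dH$. Dwivedi and Sarkar \cite{ds} use the same plan for the fractional KdV equation. For other discretizations of the BO equation, convergence is known for $L^2$ data \cite{galtung,abl}. For KdV difference schemes, Court\`es, Lagouti\`ere and Rousset \cite{clr} derive rates with the help of the well-posedness theory of that equation.

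Our proof starts from the observation that every operator in \eqref{eq:scheme} is built from translations and products. The scheme therefore makes sense for functions of a real variable, and we run it in $H^2(\R)$, starting from $u_0$ itself. The grid values of the result are the numbers $u^n_j$. In $H^2(\R)$ we may differentiate the scheme by the ordinary Leibniz rule, the dispersive term is an explicit Fourier multiplier, and approximations from different meshes can be subtracted from each other. Discrete Sobolev norms, quadrature estimates, compactness and the weak formulation all become unnecessary. The result (Theorem~\ref{thm:main}) contains that of \cite{dhkr}. It also allows any ratio $\Dt/\Dx$, and it bounds the uniform error by a constant times $(\Dx+\Dt)^{3/8}$.

The ingredients are classical. Letting a difference scheme act on functions of a continuous variable is the point of view of Lax and Richtmyer \cite{lr}. Combining a bound in a high norm with a Cauchy estimate in $L^2$ is the standard energy method for regularized equations; see \cite{bs} and \cite[Chapter~3]{mb}. Koudjinan \cite{koudjinan} has recently compared two meshes in a similar spirit, to construct the KdV flow in $H^3(\R)$ from centered-difference approximations. From \cite{dhkr} we keep the fixed point iteration for the implicit step, and the use of skew-symmetry and summation by parts to bound two derivatives.

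Section~\ref{sec:scheme} contains the complete proof on the line, and Section~\ref{sec:periodic} treats periodic data. Since the scheme is unchanged, we refer to \cite[Section~4]{dhkr} for numerical experiments.

\section{The finite difference scheme}\label{sec:scheme}

All functions are real-valued. We write $\langle\cdot,\cdot\rangle$ and $\norm{\cdot}$ for the inner product and norm of $L^2(\R)$, and $\norm{\cdot}_p$ for the $L^p$ norm. We put $\norm{f}_{H^2}^2=\norm f^2+\norm{f''}^2$. The dual space $H^{-2}$ then has the Fourier weight $(1+\xi^4)^{-1}$. Fix $u_0\in H^2(\R)$ and a number
\[
M\ge\max\{1,\norm{u_0}_{H^2}\}.
\]
The letter $C$ stands for absolute constants, and $K$ for constants that depend only on $M$. We use the standard inequalities
\begin{equation}\label{eq:sobolev}
\begin{gathered}
\norm{f'}+\norm{f'}_\infty\le C\norm f_{H^2},\qquad
\norm f_\infty\le C\norm f^{3/4}\norm f_{H^2}^{1/4},\\
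\norm{fg}_{H^2}\le C\norm f_{H^2}\norm g_{H^2}.
\end{gathered}
\end{equation}

Let $S^\pm f(x)=f(x\pm\Dx)$, and define
\[
D_\pm f=\pm\frac{S^\pm f-f}{\Dx},\qquad D=\frac{\Dp+\Dm}2,\qquad
\tilde f=\frac{S^+f+f+S^-f}3,\qquad \dG(f)=\tilde f\,Df.
\]
These operations act both on functions on $\R$ and on grid functions, and they commute with restriction to the grid. A difference quotient is an average of translates of the derivative, so for $p=2,\infty$,
\begin{equation}\label{eq:diff}
\norm{D_\pm f}_p,\ \norm{Df}_p\le\norm{f'}_p,\qquad
\|\tilde f-f\|_\infty\le\Dx\norm{f'}_\infty,\qquad
\norm{Df-f'}\le\Dx\norm{f''}.
\end{equation}
The space $\ell^2$ of grid functions carries the inner product $\Dx\sum_jf_jg_j$. A function $f\in H^2$ restricts to an element of $\ell^2$, because $\Dx\sum_jf(x_j)^2\le\norm f^2+2\Dx\norm f\norm{f'}$.

The first lemma collects what we need about the nonlinear term.

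\begin{lemma}\label{lem:G}
Put $Q(f)=\frac16\big(f^2+fS^+f+(S^+f)^2\big)$, and let $v\in H^2$. Then
\begin{align}
\dG(f)=\Dm Q(f),\qquad\langle\dG(f),f\rangle&=0 &&\text{for } f\in H^2,\label{eq:G1}\\
\big|\langle\tilde v\,Df+\tilde f\,Dv,f\rangle\big|&\le\tfrac32\norm{v'}_\infty\norm f^2 &&\text{for } f\in L^2.\label{eq:G2}
\end{align}
Both statements also hold for $f\in\ell^2$, with the inner product and norm of $\ell^2$.
\end{lemma}

\begin{proof}
Both $6\Dx\,\dG(f)$ and $6\Dx\,\Dm Q(f)$ equal $(S^+f+f+S^-f)(S^+f-S^-f)$. Hence
\[
\langle\dG(f),f\rangle=-\langle Q(f),\Dp f\rangle=-\tfrac16\int\Dp(f^3)\,dx=0.
\]
A translation by $\Dx$ in the term containing $S^-f$ gives
\[
\langle\tilde v\,Df,f\rangle=-\tfrac12\int(\Dp\tilde v)\,f\,S^+f\,dx.
\]
Now \eqref{eq:G2} follows, since $\abs{\Dp\tilde v}$ and $\abs{Dv}$ are at most $\norm{v'}_\infty$, and $\|\tilde f\|\le\norm f$. On the grid, replace the integrals by sums.
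\end{proof}

\subsection*{The discrete Hilbert transform on $\R$}
The operator $\dH$ of \cite{dhkr}, and the dispersive part of the scheme, are
\begin{equation}\label{eq:H}
\dH f(x)=\frac2\pi\sum_{k\text{ odd}}\frac{f(x-k\Dx)}k,\qquad \dA=\dH\Dp\Dm .
\end{equation}
Here $x=x_j$ if $f\in\ell^2$, while $x\in\R$ is arbitrary if $f\in H^2$. In both cases the series converges absolutely, by the Cauchy--Schwarz inequality. Clearly $\dA$ commutes with restriction to the grid.

\begin{lemma}\label{lem:A}
The operator $\dA$ is bounded and skew-symmetric on $H^2$ and on $\ell^2$. The inverse $R=(I-\frac{\Dt}2\dA)^{-1}$ exists on $H^2$, and for $f\in H^2$,
\begin{align}
\norm{Rf}_{H^2}&\le\norm f_{H^2}, & \Dt\norm{R\Dm f}_{H^2}&\le\sqrt{\Dt}\,\norm f_{H^2},\label{eq:R}\\
\norm{\dA f}&\le\norm f_{H^2}, & \norm{\dA f-Hf''}_{H^{-2}}&\le\Dx^2\norm f_{H^2}.\label{eq:A}
\end{align}
\end{lemma}

\begin{proof}
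The sum over $\abs k\le m$ in \eqref{eq:H} is the Fourier multiplier with symbol
\[
-\frac{4i}\pi\sum_{0<k\le m,\ k\text{ odd}}\frac{\sin(k\xi\Dx)}k .
\]
These are the partial sums of the Fourier series of a square wave. They are uniformly bounded and converge to $-i\sgn\sin(\xi\Dx)$. By dominated convergence, this limit is the symbol of $\dH$, on $H^2$ and (using Fourier series) on $\ell^2$.

Let $\sigma=\frac2{\Dx}\abs{\sin(\xi\Dx/2)}$, so that $\sigma\le\min\{\abs\xi,2/\Dx\}$. The symbol of $\Dm$ has modulus $\sigma$, and that of $\Dp\Dm$ is $-\sigma^2$. Thus $\dA$ has the symbol
\begin{equation}\label{eq:symbol}
ia(\xi),\qquad a(\xi)=\sigma^2\sgn\sin(\xi\Dx),
\end{equation}
with $a$ real, odd and bounded. This proves the first assertion and the first bound in \eqref{eq:A}. For almost every $\xi$ we have $\abs a=\sigma^2$, and so
\[
\big|1-\tfrac{\Dt}2ia\big|^2=1+\tfrac14\Dt^2\sigma^4\ge\max\{1,\Dt\,\sigma^2\},
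\]
which gives \eqref{eq:R}. Finally, $H\partial_x^2$ has the symbol $i\xi\abs\xi$, and
\[
\big|a(\xi)-\xi\abs\xi\big|\le\Dx^2\xi^4 .
\]
Indeed, for $\abs\xi\Dx<\pi$ the left side equals $\xi^2-\sigma^2\le\Dx^2\xi^4/12$, and for $\abs\xi\Dx\ge\pi$ it is at most $2\xi^2\le\Dx^2\xi^4$. The second bound in \eqref{eq:A} follows.
\end{proof}

\subsection*{The difference scheme}
We look for functions $U^n\in H^2(\R)$ that satisfy, on all of $\R$,
\begin{equation}\label{eq:lift}
U^{n+1}=U^n+\Dt\,\big(\dG(v)+\dA v\big),\qquad v=\tfrac12(U^n+U^{n+1}),\qquad U^0=u_0 .
\end{equation}
Their grid values $u^n_j=U^n(x_j)$ then solve \eqref{eq:scheme}. From now on
\begin{equation}\label{eq:mesh}
T=\frac cM,\qquad 0<\Dt\le\frac c{M^2},\qquad 0<\Dx\le1,
\end{equation}
where $c\in(0,1]$ is a small absolute constant, chosen in the next two proofs. The constants $C$ do not depend on $c$. Note that $\Dt\le T$.

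\begin{lemma}\label{lem:step}
If $\norm{U^n}_{H^2}\le2M$, then \eqref{eq:lift} has a solution $U^{n+1}\in H^2$ with
\begin{equation}\label{eq:energy}
\norm{U^{n+1}}_{H^2}^2\le\norm{U^n}_{H^2}^2+CM^3\Dt .
\end{equation}
Given $u^n_j=U^n(x_j)$, the grid values of $U^{n+1}$ are the only solution $u^{n+1}\in\ell^2$ of \eqref{eq:scheme}.
\end{lemma}

\begin{proof}
Write $U^{n+1}=2v-U^n$. Then \eqref{eq:lift} becomes $v=U^n+\frac{\Dt}2(\dG(v)+\dA v)$, or, by \eqref{eq:G1},
\[
v=\Phi(v):=RU^n+\tfrac{\Dt}2R\Dm Q(v).
\]
On the ball $\norm v_{H^2}\le3M$, the bounds \eqref{eq:sobolev} and \eqref{eq:R} show that $\Phi$ has Lipschitz constant at most $CM\sqrt{\Dt}\le C\sqrt c$. This is at most $1/3$ if $c$ is small. Since $\norm{\Phi(0)}_{H^2}\le2M$, the map $\Phi$ sends the ball into itself, and it has a fixed point $v$ there.

Take the $H^2$ inner product of \eqref{eq:lift} with $2v$. By \eqref{eq:G1} and the skew-symmetry of $\dA$,
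\[
\norm{U^{n+1}}_{H^2}^2-\norm{U^n}_{H^2}^2=2\Dt\,\langle\dG(v)'',v''\rangle .
\]
The Leibniz rule gives
\[
\dG(v)''=\big(\tilde v\,Dv''+\widetilde{v''}\,Dv\big)+2\,\widetilde{v'}\,Dv' .
\]
Apply \eqref{eq:G2} with $f=v''$ to the bracket, and \eqref{eq:diff} to the last term. We obtain
\[
\abs{\langle\dG(v)'',v''\rangle}\le\tfrac72\norm{v'}_\infty\norm{v''}^2\le CM^3,
\]
which proves \eqref{eq:energy}.

If another solution in $\ell^2$ has midpoint $v+e$, then on the grid
\[
e=\tfrac{\Dt}2\big(\tilde v\,De+\tilde e\,Dv+\dG(e)+\dA e\big).
\]
Take the $\ell^2$ inner product with $e$. Lemmas~\ref{lem:G} and~\ref{lem:A} give $\norm e_{\ell^2}^2\le CM\Dt\norm e_{\ell^2}^2\le Cc\norm e_{\ell^2}^2$. Hence $e=0$ if $c$ is small.
\end{proof}

\begin{remark}
No condition on $\Dt/\Dx$ appears because, in \eqref{eq:R}, the implicit dispersive term absorbs the difference quotient $\Dm$.
\end{remark}

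Stability is now immediate.

\begin{theorem}\label{thm:stab}
Under \eqref{eq:mesh}, the functions $U^n$ exist and satisfy $\norm{U^n}_{H^2}\le2M$ for $t_n\le2T$.
\end{theorem}

\begin{proof}
Suppose that this holds for $U^0,\dots,U^n$ and that $t_{n+1}\le2T$. Lemma~\ref{lem:step} provides $U^{n+1}$, and summing \eqref{eq:energy} gives
\[
\norm{U^{n+1}}_{H^2}^2\le M^2+CM^3t_{n+1}\le(1+2Cc)M^2\le4M^2
\]
if $c$ is small.
\end{proof}

We turn to convergence. Write $\F(f)=ff'+Hf''$. As in \cite{dhkr}, we seek a \emph{strong solution} of \eqref{eq:main}. This is a Lipschitz map $u\colon[0,T]\to L^2$, bounded in $H^2$, such that $u(0)=u_0$ and $u_t=\F(u)$ in $L^2$ for almost every $t$. For $f,g\in H^2$ and $e=f-g$ we have $\F(f)-\F(g)=\frac12\big((f+g)e\big)'+He''$. Therefore
\begin{align}
\langle\F(f)-\F(g),e\rangle&=\tfrac14\int(f+g)'e^2\,dx\le\tfrac14\norm{(f+g)'}_\infty\norm e^2,\label{eq:F1}\\
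\norm{\F(f)-\F(g)}_{H^{-2}}&\le\big(1+\tfrac12\norm{f+g}_\infty\big)\norm e.\label{eq:F2}
\end{align}
Let $U(t)$, $0\le t\le T$, be the function that is linear in $t$ on each interval $[t_n,t_{n+1}]$ and has $U(t_n)=U^n$. It solves \eqref{eq:main} up to a small residual.

\begin{lemma}\label{lem:res}
Put $r=U_t-\F(U)$ and $\delta=\Dx+\Dt$. Then, for $t\in[0,T]$ different from the $t_n$,
\[
\norm U_{H^2}\le2M,\qquad\norm{U_t}\le K,\qquad\norm r_{H^{-2}}\le K\delta .
\]
\end{lemma}

\begin{proof}
Let $t_n<t<t_{n+1}$, and let $v$ be as in \eqref{eq:lift}. By Theorem~\ref{thm:stab}, both $U(t)$ and $v$ have $H^2$ norm at most $2M$. Since $U_t=\dG(v)+\dA v$, the bounds \eqref{eq:sobolev}, \eqref{eq:diff} and \eqref{eq:A} give $\norm{U_t}\le K$. Hence $\norm{U(t)-v}\le K\Dt$. Now write
\[
r=(\tilde v-v)Dv+v(Dv-v')+(\dA v-Hv'')+\big(\F(v)-\F(U)\big).
\]
The first two terms are at most $K\Dx$ in $L^2$ by \eqref{eq:diff}, and so also in $H^{-2}$. The third is at most $K\Dx^2$ in $H^{-2}$ by \eqref{eq:A}. The fourth is at most $K\Dt$ in $H^{-2}$ by \eqref{eq:F2}.
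\end{proof}

Consider two meshes satisfying \eqref{eq:mesh}, with corresponding $U_i$, $r_i$, $\delta_i$, $i=1,2$. The difference $e=U_1-U_2$ has $e(0)=0$ and $\norm e_{H^2}\le4M$. By \eqref{eq:F1} and Lemma~\ref{lem:res}, for almost every $t$,
\begin{equation}\label{eq:cauchy}
\frac12\frac d{dt}\norm e^2=\langle\F(U_1)-\F(U_2),e\rangle+\langle r_1-r_2,e\rangle\le K\norm e^2+K(\delta_1+\delta_2).
\end{equation}
Gronwall's inequality gives $\norm{e(t)}^2\le K(\delta_1+\delta_2)$ on $[0,T]$. Thus the whole family $U$ converges in $C([0,T];L^2)$, as $\delta\to0$, to a limit $u$. The limit inherits the bound $\norm{u(t)}_{H^2}\le2M$ and the Lipschitz bound in $L^2$. Letting $\delta_2\to0$, and then using \eqref{eq:sobolev}, we find
\begin{equation}\label{eq:rate}
\norm{U(t)-u(t)}\le K\delta^{1/2},\qquad\norm{U(t)-u(t)}_\infty\le K\delta^{3/8},\qquad0\le t\le T.
\end{equation}

By \eqref{eq:F2} and Lemma~\ref{lem:res}, we can pass to the limit in $H^{-2}$ in the identity $U(t)=u_0+\int_0^t(\F(U)+r)\,ds$. This yields
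\[
u(t)=u_0+\int_0^t\F(u)\,ds .
\]
A Lipschitz map into $L^2$ is differentiable almost everywhere, so $u$ is a strong solution. It is the only one: for the difference $e$ of two strong solutions, \eqref{eq:F1} bounds $\frac d{dt}\norm e^2$ by a constant times $\norm e^2$, and $e(0)=0$.

It remains to compare $U$ with the approximation $u_\Dx$ used in \cite{dhkr}, which interpolates the numbers $u^n_j$ quadratically in $x$ and linearly in $t$. Since $u^n_j=U^n(x_j)$, it is given for $x\in[x_j,x_{j+1})$ by
\begin{equation}\label{eq:interp}
u_\Dx(x,t)=U(x_j,t)+(x-x_j)DU(x_j,t)+\tfrac12(x-x_j)^2\Dp\Dm U(x_j,t).
\end{equation}
Let $J=\int_{x_{j-1}}^{x_{j+1}}\abs{U_x(y,t)}\,dy$. The first term on the right differs from $U(x,t)$ by at most $J$, and each of the other two has modulus at most $J/2$. Hence
\[
\abs{u_\Dx(x,t)-U(x,t)}\le2\int_{-2\Dx}^{2\Dx}\abs{U_x(x+y,t)}\,dy,
\]
and so $\norm{u_\Dx(t)-U(t)}_p\le8\Dx\norm{U_x(t)}_p\le K\Dx$ for $p=2,\infty$. Together with \eqref{eq:rate}, this establishes the main result.

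\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $u_0\in H^2(\R)$, $M\ge\max\{1,\norm{u_0}_{H^2}\}$ and $T=c/M$. Then \eqref{eq:main} has exactly one strong solution $u$ on $[0,T]$. For $0<\Dx\le1$ and $0<\Dt\le c/M^2$, the scheme \eqref{eq:scheme} has a unique solution in $\ell^2$ for $t_n\le2T$, and
\begin{align*}
\sup_{0\le t\le T}\norm{u_\Dx(\cdot,t)-u(\cdot,t)}_{L^2(\R)}&\le K(\Dx+\Dt)^{1/2},\\
\sup_{\R\times[0,T]}\abs{u_\Dx-u}&\le K(\Dx+\Dt)^{3/8},
\end{align*}
where $K$ depends only on $M$. In particular, $u_\Dx\to u$ uniformly on $\R\times[0,T]$ as $\Dx\to0$ with $\Dt=\mathcal O(\Dx)$.
\end{theorem}

We make no claim that these rates are optimal.

\section{The periodic case}\label{sec:periodic}

Let $\T=\R/2L\Z$. In \eqref{eq:main}, replace $\R$ by $\T$ and $H$ by
\[
H_{\rm per}f(x)=\mathrm{P.V.}\,\frac1{2L}\int_{-L}^L\cot\Big(\frac{\pi y}{2L}\Big)f(x-y)\,dy,
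\]
whose symbol is $-i\sgn\xi$ for $\xi\in(\pi/L)\Z$. Following \cite{dhkr}, let $N$ be odd, $\Dx=2L/N$ and $x_j=-L+j\Dx$. In \eqref{eq:scheme}, replace $\dH$ by
\[
\dH_{\rm per}f(x)=\sum_{k=0}^{N-1}\gamma_kf(x-k\Dx),\qquad
\gamma_k=\frac1N
\begin{cases}
\cot\frac{\pi k}{2N},&k\text{ odd},\\[2pt]
-\tan\frac{\pi k}{2N},&k\text{ even}.
\end{cases}
\]
Once more the formula makes sense for every $x$. Only its symbol has to be checked. The calculation is that of \cite[Lemma~3.1]{dhkr}, and we include it for completeness.

\begin{lemma}\label{lem:per}
The symbol of $\dH_{\rm per}$ is $-i\sgn\sin(\xi\Dx)$, $\xi\in(\pi/L)\Z$.
\end{lemma}

\begin{proof}
For $\xi=\pi m/L$ the claim reads
\[
\sum_{k=0}^{N-1}\gamma_ke^{-2\pi imk/N}=-i\sgn\sin(2\pi m/N).
\]
Both sides have period $N$ in $m$, and the right side equals $-i\sgn m$ for $\abs m\le(N-1)/2$. Its inverse discrete Fourier transform vanishes at $k=0$, as does $\gamma_k$. For $0<k<N$ and $\theta=\pi k/N$, that transform is
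\[
\frac2N\sum_{m=1}^{(N-1)/2}\sin2m\theta
=\sum_{m=1}^{(N-1)/2}\frac{\cos(2m-1)\theta-\cos(2m+1)\theta}{N\sin\theta}
=\frac{\cos\theta-(-1)^k}{N\sin\theta}=\gamma_k .\qedhere
\]
\end{proof}

Thus $\dH_{\rm per}\Dp\Dm$ has the symbol \eqref{eq:symbol}. Because $N$ is odd, $\sin(\xi\Dx)$ vanishes only at frequencies where $\sigma=0$. Hence $\abs a=\sigma^2$ at every frequency, and Lemma~\ref{lem:A} holds on $\T$ with the same proof. The rest of Section~\ref{sec:scheme} uses only translation invariance, integration by parts and \eqref{eq:sobolev}. All of these are available on $\T$, with constants that depend on $L$. We conclude:

\begin{theorem}\label{thm:per}
Theorem~\ref{thm:main} holds for the periodic problem and the periodic scheme, with $\T$ in place of $\R$, with $\Dx=2L/N$ for odd $N$, and with $c$ and $K$ depending also on $L$. In particular, for $u_0\in H^2(\T)$ the approximations converge uniformly on $\T\times[0,T]$ to the unique strong solution as $\Dx\to0$ with $\Dt=\mathcal O(\Dx)$.
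\end{theorem}

\begin{thebibliography}{99}

\bibitem{abl} Y. Alama Bronsard and T. Laurens, \emph{On the convergence of explicit formulas for $L^2$ solutions to the Benjamin--Ono and continuum Calogero--Moser equations}, arXiv:2602.19046 (2026).

\bibitem{benjamin} T. B. Benjamin, \emph{Internal waves of permanent form in fluids of great depth}, J. Fluid Mech. \textbf{29} (1967), 559--592.

\bibitem{bs} J. L. Bona and R. Smith, \emph{The initial-value problem for the Korteweg--de Vries equation}, Philos. Trans. Roy. Soc. London Ser. A \textbf{278} (1975), 555--601.

\bibitem{clr} C. Court\`es, F. Lagouti\`ere and F. Rousset, \emph{Error estimates of finite difference schemes for the Korteweg--de Vries equation}, IMA J. Numer. Anal. \textbf{40} (2020), 628--685.

\bibitem{dhkr} R. Dutta, H. Holden, U. Koley and N. H. Risebro, \emph{Convergence of finite difference schemes for the Benjamin--Ono equation}, Numer. Math. \textbf{134} (2016), 249--274. Numbering refers to arXiv:1408.3948.

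\bibitem{ds} M. Dwivedi and T. Sarkar, \emph{Fully discrete finite difference schemes for the fractional Korteweg--de Vries equation}, arXiv:2403.08275 (2024).

\bibitem{galtung} S. T. Galtung, \emph{A convergent Crank--Nicolson Galerkin scheme for the Benjamin--Ono equation}, Discrete Contin. Dyn. Syst. \textbf{38} (2018), 1243--1268.

\bibitem{ik} A. D. Ionescu and C. E. Kenig, \emph{Global well-posedness of the Benjamin--Ono equation in low-regularity spaces}, J. Amer. Math. Soc. \textbf{20} (2007), 753--798.

\bibitem{iorio} R. J. Iorio, Jr., \emph{On the Cauchy problem for the Benjamin--Ono equation}, Comm. Partial Differential Equations \textbf{11} (1986), 1031--1081.

\bibitem{koudjinan} C. E. Koudjinan, \emph{Quantitative constructive representation of the KdV flow in $H^3$ via $L^2$-energy-preserving centered-difference Chernoff approximations and Picard iteration}, arXiv:2610.31634 (2026).

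\bibitem{lr} P. D. Lax and R. D. Richtmyer, \emph{Survey of the stability of linear finite difference equations}, Comm. Pure Appl. Math. \textbf{9} (1956), 267--293.

\bibitem{mb} A. J. Majda and A. L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{molinet} L. Molinet, \emph{Global well-posedness in $L^2$ for the periodic Benjamin--Ono equation}, Amer. J. Math. \textbf{130} (2008), 635--683.

\bibitem{ono} H. Ono, \emph{Algebraic solitary waves in stratified fluids}, J. Phys. Soc. Japan \textbf{39} (1975), 1082--1091.

\bibitem{sjoberg} A. Sj\"oberg, \emph{On the Korteweg--de Vries equation: existence and uniqueness}, J. Math. Anal. Appl. \textbf{29} (1970), 569--579.

\bibitem{tao} T. Tao, \emph{Global well-posedness of the Benjamin--Ono equation in $H^1(\R)$}, J. Hyperbolic Differ. Equ. \textbf{1} (2004), 27--49.

\bibitem{tvm} V. Thom\'ee and A. S. Vasudeva Murthy, \emph{A numerical method for the Benjamin--Ono equation}, BIT \textbf{38} (1998), 597--611.

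\end{thebibliography}

\end{document}
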